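\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\na}{\nabla}
\newcommand{\M}{\mathcal{M}_q}

\numberwithin{equation}{section}

\title[Anchored Nash inequalities by averaging]{Anchored Nash inequalities by averaging over growing boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
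We give a short proof of the anchored Nash inequality of Mourrat and Otto. It compares the averages of a function over boxes of consecutive sizes, and requires no Sobolev or isoperimetric inequality. All dimensions and all exponents are treated at once. We also check that the range of the interpolation parameter cannot be enlarged.

\bigskip

\noindent \textsc{MSC 2020:} 26D10, 35K65, 60K37.

\medskip

\noindent \textsc{Keywords:} Nash inequality, degenerate weights, pseudo-Poincar\'e inequality.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

Since \cite{nash}, a standard way to bound a heat kernel on the diagonal has been to estimate $\|f\|_2$ by means of $\|f\|_1$ and the Dirichlet form. For a random walk whose conductances are not bounded away from zero, such an estimate fails in general, and traps can indeed slow down the decay of the heat kernel \cite{bbhk}. A substitute was found by Mourrat and Otto \cite[Theorem~2.1]{MO}. Their \emph{anchored} Nash inequality only involves averages of the weight over boxes centred at the origin, and contains an additional factor that measures how far $f$ spreads from this point. From it, they derived diffusive heat kernel bounds in static and dynamic degenerate environments.

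The proof in \cite{MO} starts from a critical Poincar\'e-Sobolev inequality on boxes. This is obtained from a count of paths and the Hardy-Littlewood-Sobolev inequality when $d \ge 3$, and from the isoperimetric inequality when $d = 2$. The two extreme values of the interpolation parameter are then handled separately, one with a mean value taken over an annulus, the other with a covering argument and an optimization in two variables. The remaining values follow by interpolation.

Later versions also rest on inequalities of Sobolev type. An analogue on the torus is deduced from the Gagliardo-Nirenberg-Sobolev inequality in \cite[Proposition~4.6]{dario}, with applications to interface models. General reference measures, long-range jumps and graphs such as percolation clusters are covered in \cite{acsy}, where local Poincar\'e-Sobolev inequalities are part of the assumptions on the graph.

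\medskip

The purpose of this note is to prove the theorem of \cite{MO} using only the triangle, Cauchy-Schwarz and Jensen inequalities. This is done in Section~\ref{s:nash}. Uniform points in boxes of side lengths $n$ and $n+1$ can be coupled so that each coordinate differs by at most one. The corresponding averages of $f$ thus differ by an average of $|\na f|$, into which the weight can be inserted at a cost proportional to $n^{-d/q}$. Summing over $n$ bounds from above the distance between $f$ and its local average. For two suitably chosen scales, this distance is at least $\|f\|_2/4$, and the inequality follows for all exponents simultaneously. The heat kernel bounds of \cite{MO} use the inequality only through its statement, so we do not revisit them. Section~\ref{s:range}, which is not needed for the proof, shows that two restrictions on the exponents are necessary.

Several ingredients are borrowed. The use of two scales, a large one to cut off $f$ and control the weight and a small one to average $f$, comes from \cite{MO}. Deducing a Nash inequality from a comparison between a function and its local averages is the classical method of pseudo-Poincar\'e inequalities, see \cite{csc, dsc} and \cite[Chapter~3]{sc}. Telescoping averages over scales is familiar from the proof of Morrey's inequality. Lattice paths that follow a random ray appear in the method of random paths \cite[Chapter~2]{lp}, and paths following segments are used in \cite{MO}. What we add is the observation that, if the weight is inserted at each scale separately, these elementary tools already give the optimal exponents.

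\subsection{Notation}

Let $\B$ be the set of nearest-neighbour edges of $\Z^d$, let $B_R = \{-R,\ldots,R\}^d$, and let $\B_R$ consist of the edges joining two points of $B_R$. The norms $\|\cdot\|_s$ and $\|\cdot\|_{L^s_R}$ refer to the counting measure, on $\Z^d$ or $\B$ for the former, and on $B_R$ or $\B_R$ for the latter. We set $|x|_* = \max(|x|,1)$. For $f : \Z^d \to \R$ and $w : \B \to \R_+$, we write
$$
\na_i f(x) = f(x+\e_i) - f(x), \qquad w_i(x) = w(\{x,x+\e_i\}),
$$
so that $\|w \na f\|_2^2 = \sum_{i=1}^d \|w_i \na_i f\|_2^2$. Constants implicit in $\lesssim$ depend only on $d$, $p$, $q$ and $\theta$.

\section{Anchored Nash inequality}
\label{s:nash}

This section contains the whole proof of the following result.

\begin{thm}[Anchored Nash inequality]
\label{t:nash}
Fix $p \in (0,\infty)$ and $q \in (d,\infty]$, with $q \ge 2$ if $d = 1$. Let $\theta \in [\theta_c,1]$, where
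\begin{equation}
\label{e:thetac}
\frac{1}{\theta_c} = 1 + \frac{p(d+2)}{d(p+2)}\left(\frac{q}{d} - 1\right)
\end{equation}
(so that $\theta_c = 0$ if $q = \infty$), and set
\begin{equation}
\label{e:exponents}
\alpha = (1-\theta) \frac{d}{d+2} + \theta \frac{p}{p+2}, \qquad \beta = (1-\theta) \frac{2}{d+2}, \qquad \gamma = \theta \frac{2}{p+2}.
\end{equation}
Then, uniformly over $f : \Z^d \to \R$ and $w : \B \to \R_+$,
\begin{equation}
\label{e:nash}
\|f\|_2 \lesssim \left(\M \, \|w \na f\|_2\right)^\alpha \, \|f\|_1^\beta \ \||x|_*^{p/2} f\|_2^\gamma,
\end{equation}
where $\M = \sup_{R \ge 1} |\B_R|^{-1/q} \, \|w^{-1}\|_{L^q_R}$.
\end{thm}

\begin{rem}
For $p > d$ and $d \ge 2$, the dimensions treated in \cite{MO}, this is \cite[Theorem~2.1]{MO}. The restriction $p > d$ plays no role here (the version in \cite{acsy} allows for $p \ge 2$). The condition $q \ge 2$ is automatic when $d \ge 2$, and necessary when $d = 1$ by Proposition~\ref{p:range}.
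\end{rem}

\begin{rem}
As usual, a factor with exponent zero is omitted from \eqref{e:nash}, and nothing is claimed if one of the other factors is infinite.
\end{rem}

We first estimate the distance between $f$ and its local averages
$$
f_n(x) = n^{-d} \sum_{y \in \{0,\ldots,n-1\}^d} f(x+y) \qquad (n \ge 1).
$$

\begin{lem}[Weighted pseudo-Poincar\'e inequality]
\label{l:average}
Let $q$ be as in Theorem~\ref{t:nash}. For all $f : \Z^d \to \R$, $w : \B \to (0,\infty)$ and integers $r, R \ge 1$,
$$
\|f - f_r\|_{L^2_R} \le \frac{d}{1-d/q} \ r^{1-d/q} \, \|w^{-1}\|_{L^q_{R+r}} \, \|w \na f\|_2.
$$
\end{lem}

\begin{proof}
Let $U$ be uniformly distributed on $[0,1)^d$. Taking integer parts coordinatewise, we have $f_n(x) = \E[f(x + \lfloor nU \rfloor)]$. Fix $1 \le n < r$. We move from $\lfloor nU \rfloor$ to $\lfloor (n+1)U \rfloor$ by updating the coordinates one after the other, and call $Y_i$ the position just before the $i$-th update. This update adds either $0$ or $\e_i$, so
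\begin{equation}
\label{e:coupling}
|f_{n+1}(x) - f_n(x)| \le \sum_{i=1}^d \E\left[|\na_i f|(x+Y_i)\right].
\end{equation}
The coordinates of $Y_i$ are independent, and each is uniform on $\{0,\ldots,n-1\}$ or on $\{0,\ldots,n\}$. Hence $Y_i$ takes any given value with probability at most $n^{-d}$, and for $x \in B_R$, the edge $\{x+Y_i, x+Y_i+\e_i\}$ lies in $\B_{R+r}$. Since $q \ge 2$, Jensen's inequality gives
$$
\E\left[w_i^{-2}(x+Y_i)\right]^{1/2} \le \E\left[w_i^{-q}(x+Y_i)\right]^{1/q} \le n^{-d/q} \, \|w^{-1}\|_{L^q_{R+r}},
$$
the middle term being a supremum if $q = \infty$. By the Cauchy-Schwarz inequality, \eqref{e:coupling} becomes, for $x \in B_R$,
$$
|f_{n+1}(x) - f_n(x)| \le n^{-d/q} \, \|w^{-1}\|_{L^q_{R+r}} \sum_{i=1}^d \E\left[(w_i \na_i f)^2(x+Y_i)\right]^{1/2}.
$$
As a function of $x \in \Z^d$, the $i$-th summand has $L^2$ norm $\|w_i \na_i f\|_2$, by translation invariance of the counting measure. Therefore,
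$$
\|f_{n+1} - f_n\|_{L^2_R} \le d \, n^{-d/q} \, \|w^{-1}\|_{L^q_{R+r}} \, \|w \na f\|_2.
$$
We conclude by summing over $n$, since $f_1 = f$ and $\sum_{n=1}^{r-1} n^{-d/q} \le \int_0^r t^{-d/q} \, \mathrm{d}t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nash}]
Write $D = \||x|_*^{p/2} f\|_2$. We may assume that $f \neq 0$ and that the factors present in \eqref{e:nash} are finite. Then $w > 0$, and $\|f\|_2 \le \min(\|f\|_1, D) < \infty$. As $\alpha + \beta + \gamma = 1$, we can normalise $f$ so that $\|f\|_2 = 1$.

\medskip

\noindent \emph{Step 1.} We choose $R$ and $r$ so that $f$ is far from $f_r$ on $B_R$. Let $R$ be the smallest positive integer for which $g = f \1_{B_R}$ satisfies $\|f-g\|_2 \le 1/4$, and let $r = \lceil (4\|g\|_1)^{2/d} \rceil$. Then
$$
\|g_r\|_2^2 \le \|g_r\|_\infty \, \|g_r\|_1 \le r^{-d} \, \|g\|_1^2 \le \frac{1}{16}.
$$
Averaging does not increase the $L^2$ norm, so $\|f_r\|_2 \le \|g_r\|_2 + \|f-g\|_2 \le 1/2$. Since $\|f\|_{L^2_R} = \|g\|_2 \ge 3/4$, we get
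\begin{equation}
\label{e:far}
\|f - f_r\|_{L^2_R} \ge \frac14.
\end{equation}
These scales satisfy
\begin{equation}
\label{e:scales}
R \lesssim D^{2/p}, \qquad r \lesssim \|f\|_1^{2/d}, \qquad r \lesssim R.
\end{equation}
Indeed, the first bound holds because $\|f \1_{\Z^d \setminus B_k}\|_2 \le k^{-p/2} D$ for all $k \ge 1$, and $D \ge 1$. The other two follow from $3/4 \le \|g\|_1 \le \min(\|f\|_1, |B_R|^{1/2})$.

\medskip

\noindent \emph{Step 2.} We compare \eqref{e:far} with Lemma~\ref{l:average}. Since $r \lesssim R$, we have $\|w^{-1}\|_{L^q_{R+r}} \lesssim R^{d/q} \M$, and thus
$$
1 \lesssim r^{1-d/q} \, R^{d/q} \, \M \, \|w \na f\|_2.
$$
Again since $r \lesssim R$, we can replace the exponent $d/q$ here by any $\lambda \in [d/q,1]$. By \eqref{e:scales}, this yields
\begin{equation}
\label{e:lambda-form}
1 \lesssim \M \, \|w \na f\|_2 \ \|f\|_1^{2(1-\lambda)/d} \, D^{2\lambda/p}.
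\end{equation}
From \eqref{e:exponents} we have $2\alpha = d\beta + p\gamma$. We take
\begin{equation}
\label{e:lambda}
\lambda = \frac{p\gamma}{2\alpha}, \qquad \text{so that} \qquad 1-\lambda = \frac{d\beta}{2\alpha} \quad \text{and} \quad \frac{1}{\lambda} = 1 + \frac{d(p+2)}{p(d+2)} \left(\frac{1}{\theta} - 1\right)
\end{equation}
(with $\lambda = 0$ if $\theta = 0$). In view of \eqref{e:thetac}, the condition $\theta \in [\theta_c,1]$ is exactly the condition $\lambda \in [d/q,1]$. The last two exponents in \eqref{e:lambda-form} are now $\beta/\alpha$ and $\gamma/\alpha$, and raising to the power $\alpha$ gives \eqref{e:nash}.
\end{proof}

\section{The range of exponents}
\label{s:range}

We finish by testing the inequality on traps placed far from the origin.

\begin{prop}[Necessary conditions]
\label{p:range}
Let $p \in (0,\infty)$, $q \in (d,\infty)$ and $\theta \in [0,1]$, and define $\alpha, \beta, \gamma$ by \eqref{e:exponents}. If \eqref{e:nash} holds uniformly over $f$ and $w$, then $\theta \ge \theta_c$ and $q \ge 2$.
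\end{prop}

\begin{proof}
Let $N \ge 1$ be an integer, let $A$ be a finite non-empty subset of $\Z^d \setminus B_N$, and let $\partial A$ be the set of edges with exactly one end-point in $A$. Take $f = \1_A$, with $w = N^{-d/q}$ on $\partial A$ and $w = 1$ elsewhere. No edge of $\partial A$ belongs to $\B_N$, and $|\B_N| \ge N^d$, so
$$
\M^q \le 1 + |\partial A|, \qquad \|w \na f\|_2 = |\partial A|^{1/2} \, N^{-d/q}.
$$
For $A = \{(N+1)\e_1\}$, the inequality \eqref{e:nash} gives
$$
1 \lesssim N^{-\alpha d/q + p\gamma/2} = N^{\alpha(\lambda - d/q)},
$$
with $\lambda$ as in \eqref{e:lambda}. Letting $N$ tend to infinity, we find $\lambda \ge d/q$, that is, $\theta \ge \theta_c$.

The second claim needs a proof only when $d = 1$. In this case $2\alpha = \beta + p\gamma$, and the choice $A = \{N+1,\ldots,2N\}$ gives
$$
N^{1/2} \lesssim N^{-\alpha/q + \beta + \gamma(p+1)/2} = N^{1/2 + \alpha(1/2 - 1/q)},
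$$
which forces $q \ge 2$.
\end{proof}

\end{document}
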